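\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}
\title{A short proof of adiabatic elimination\\ in quantum stochastic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouten and Silberfarb proved that a quantum stochastic model with
bounded coefficients converges strongly, as its coupling to the
reservoirs grows, to a reduced model on the ground states. We give an
elementary proof of their theorem. The matrix elements of the
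evolution solve a linear ordinary differential equation, and one
integration by parts identifies their weak limit. The proof uses no
semigroups, no cocycle property, no Trotter--Kato theorem and no
second order corrector. It also shows that several of the original
hypotheses can be dropped.
\end{abstract}

\section{Introduction}\label{sec:intro}

An atom that is strongly damped or far detuned is almost never found
in an excited level. Such levels still matter, because they mediate
transitions between the ground levels and the scattering of light.
\emph{Adiabatic elimination} replaces the full model by one in which
only the ground levels appear and these effects are built into the
coefficients.

For the quantum stochastic differential equations (QSDEs) of Hudson
and Parthasarathy \cite{HuP84}, the first rigorous result is due to
Gough and van Handel \cite{GoV07}, who eliminated a cavity mode by a
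Dyson expansion. Bouten and Silberfarb \cite{BoS08} then proved a
general strong convergence theorem for bounded coefficients. They
apply the Trotter--Kato theorem to semigroups on an operator algebra,
using first and second order correctors in the manner of Kurtz
\cite{Kur73}. They pass from the vacuum to other states by Weyl
displacements and the cocycle property. The simplest proof known to us
is that of Bouten, van Handel and Silberfarb \cite{BvHS08}, which also
allows unbounded coefficients. It uses semigroups on the system Hilbert
space, defined by matrix elements between exponential vectors. It still
needs both correctors, the Trotter--Kato theorem, and the cocycle
property to assemble the semigroups. The error bounds of Techakesari
and Nurdin \cite{TeN15} rest on the same semigroups.

We keep two ideas from \cite{BvHS08}: to study matrix elements between
exponential vectors, and to obtain strong convergence from weak
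convergence by unitarity. In between we argue differently. For smooth
test functions the matrix elements solve an equation
$\dot x_k=(k^2Y+ka(t)+b(t))x_k$, and unitarity keeps $x_k$ bounded.
Dividing by $k^2$ shows that any weak limit of $x_k$ lies in $\Ker Y$,
the space of ground states. This remark takes over the work of the
second order corrector. Multiplying instead by a first order corrector
gives the equation that the limit satisfies. On the algebraic side, we
read off the relations between the limit coefficients from a single
balance identity, in place of the operator computations in
\cite[Lemmas 1 and 3]{BoS08}.

Section \ref{sec:main} gives the assumptions, shows that the limit
equation is unitary and states the theorem. Section \ref{sec:examples}
contains two examples. The theorem is proved in Section
\ref{sec:proof}, and Section \ref{sec:discussion} comments on the
method and its sources.

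\section{The main result}\label{sec:main}

Let $\cH$ be a Hilbert space, with inner product linear in the second
argument, and let $\cF$ be the symmetric Fock space over
$L^2(\mathbb{R}^+;\mathbb{C}^n)$. Write $\cC$ for the compactly
supported $C^1$ functions $[0,\infty)\to\mathbb{C}^n$. The exponential
vectors $e(f)$ with $f\in\cC$ are total in $\cF$, because $\cC$ is
dense in $L^2$ and $f\mapsto e(f)$ is continuous.

We use matrix notation. A family $L=(L_i)$ of operators on $\cH$ is a
column $\cH\to\cH^n$, and a family $S=(S_{ij})$ is an operator on
$\cH^n$. Operators on $\cH$ act componentwise on $\cH^n$, and a vector
in $\mathbb{C}^n$ is a column of multiples of the identity.

We need one result from quantum stochastic calculus
\cite{HuP84,Par92}. Suppose that $K,L,S$ are bounded, that
$K+K^\dag=-L^\dag L$ and that $S$ is unitary. Then the \emph{QSDE with
coefficients} $(K,L,S)$,
\begin{equation}\label{eq:qsde}
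dV_t=\Big\{(S_{ij}-\delta_{ij})\,d\Lambda^{ij}_t+L_i\,dA^{i\dag}_t
-L_i^\dag S_{ij}\,dA^j_t+K\,dt\Big\}V_t,\qquad V_0=I,
\end{equation}
(summed over $i$ and $j$) has a unique solution, which is a strongly
continuous family of unitaries on $\cH\otimes\cF$. By the basic formula
for matrix elements of quantum stochastic integrals, it satisfies
\begin{equation}\label{eq:weak}
\begin{gathered}
\langle u\otimes e(g),(V_t-I)\,v\otimes e(f)\rangle
=\int_0^t\langle u\otimes e(g),M(s)V_s\,v\otimes e(f)\rangle\,ds,\\
M=K+g^\dag L-L^\dag Sf+g^\dag(S-I)f,
\end{gathered}
\end{equation}
for all $u,v\in\cH$ and $f,g\in\cC$.

\begin{assumption}\label{as:1}
For each $k>0$ the operators $K^{(k)},L^{(k)},S^{(k)}$ are bounded,
$K^{(k)}+K^{(k)\dag}=-L^{(k)\dag}L^{(k)}$, and $S^{(k)}$ is unitary.
\end{assumption}

Let $U^{(k)}_t$ solve the QSDE with coefficients
$(K^{(k)},L^{(k)},S^{(k)})$.

\begin{assumption}\label{as:2}
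For some bounded $Y,A,B,F,G,W$ that do not depend on $k$,
\[
K^{(k)}=k^2Y+kA+B,\qquad L^{(k)}=kF+G,\qquad S^{(k)}=W.
\]
\end{assumption}

Let $P_0$ be the orthogonal projection onto $\cH_0=\Ker Y$, and put
$P_1=I-P_0$ and $\cH_1=P_1\cH$.

\begin{assumption}\label{as:3}
There is a bounded operator $R$ on $\cH$ such that
\begin{enumerate}
\item[(a)] $P_0Y$, $P_0AP_0$, $FP_0$ and $P_0(I+FRF^\dag)WP_1$ vanish;
\item[(b)] $YRZP_0=ZP_0$ for $Z=A$ and $Z=F^\dag W$;
\item[(c)] $P_0XRY=P_0X$ for $X=A$ and $X=F$.
\end{enumerate}
\end{assumption}

\begin{definition}\label{def:limit}
The limit coefficients are
\[
K=P_0(B-ARA)P_0,\qquad L=(G-FRA)P_0,\qquad S=(I+FRF^\dag)WP_0.
\]
\end{definition}

\begin{assumption}\label{as:4}
$P_1L=0$ and $P_1S=0$.
\end{assumption}

\begin{remark}\label{rem:compare}
Assumptions \ref{as:1}, \ref{as:2}, \ref{as:4} and Definition
\ref{def:limit} are those of \cite{BoS08}, where $R$ is called
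$Y_1^{-1}$. Our Assumption \ref{as:3} follows from theirs. They require
(a), with $P_0YP_1$ in place of $P_0Y$; these are equal since $YP_0=0$.
They require $YRP_1ZP_0=P_1ZP_0$ for the operators $Z$ in (b). They
also require that $R$ commute with $P_1$, and that
$P_0XP_1RY=P_0XP_1$ for twelve families of operators $X$, two of which
are $A$ and $F$. By (a) we have $P_1ZP_0=ZP_0$ in (b) and
$P_0XP_1=P_0X$ in (c), so (b) and (c) follow. We will not need the
commutation or the other ten families.
\end{remark}

\begin{lemma}\label{lem:unitary}
Under Assumptions \ref{as:1}--\ref{as:4},
\[
K+K^\dag=-L^\dag L,\qquad S^\dag S=SS^\dag=P_0,\qquad
L^\dag S=P_0(G^\dag-ARF^\dag)WP_0.
\]
\end{lemma}

\begin{proof}
Put $N=P_0(G^\dag-ARF^\dag)WP_0$. Expanding the square and using
Assumption \ref{as:1} gives the balance identity
\[
2\re\langle y,K^{(k)}y-L^{(k)\dag}Ww\rangle+\|L^{(k)}y+Ww\|^2=\|w\|^2,
\qquad y\in\cH,\ w\in\cH^n.
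\]
Take $u\in\cH_0$, $w\in\cH_0^n$ and $y=u+u_1/k$, where
$u_1=R(F^\dag Ww-Au)$. We have $Yu=0$ and $Fu=0$, and (b) gives
$Yu_1=F^\dag Ww-Au$. The positive powers of $k$ therefore cancel:
\begin{align*}
K^{(k)}y-L^{(k)\dag}Ww&=Bu+Au_1-G^\dag Ww+O(1/k),\\
L^{(k)}y+Ww&=Gu+Fu_1+Ww+O(1/k).
\end{align*}
Substituting for $u_1$ and letting $k\to\infty$, we get
\[
2\re\langle u,Ku-Nw\rangle+\|Lu+Sw\|^2=\|w\|^2 .
\]
The case $w=0$ gives $K+K^\dag=-L^\dag L$, the case $u=0$ gives
$S^\dag S=P_0$, and the remaining cross terms give $L^\dag S=N$.

Finally, put $Q=P_0FR$. By (a) and Assumption \ref{as:4}, the operator
$(I+FRF^\dag)W$ commutes with $P_0$, so $S=(P_0+QF^\dag)W$. By (c),
$P_0F=QY$. Hence
\[
SS^\dag=(P_0+QF^\dag)(P_0+FQ^\dag)=P_0+Q(Y+Y^\dag+F^\dag F)Q^\dag .
\]
The last bracket is the coefficient of $k^2$ in
$K^{(k)}+K^{(k)\dag}+L^{(k)\dag}L^{(k)}$, so it vanishes.
\end{proof}

By Lemma \ref{lem:unitary} and Assumption \ref{as:4}, the QSDE with
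coefficients $(K,L,S+P_1)$ has a unique solution $U_t$, and it is
unitary. Written out, this equation is
\begin{equation}\label{eq:limit}
dU_t=\Big\{(S_{ij}-\delta_{ij}P_0)\,d\Lambda^{ij}_t+L_i\,dA^{i\dag}_t
-L_i^\dag S_{ij}\,dA^j_t+K\,dt\Big\}U_t,\qquad U_0=I.
\end{equation}
Every coefficient $C$ here satisfies $C=P_0CP_0$. So $U_t$ is the
direct sum of a unitary on $\cH_0\otimes\cF$ and the identity on
$\cH_1\otimes\cF$.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:1}--\ref{as:4}, for every $t\ge0$,
\[
\lim_{k\to\infty}\big\|U^{(k)}_t\psi-U_t\psi\big\|=0
\qquad\text{for all }\psi\in\cH_0\otimes\cF .
\]
\end{theorem}

By Remark \ref{rem:compare}, this contains \cite[Theorem 2.1]{BoS08}.

\section{Examples}\label{sec:examples}

The first example is taken from \cite{BoS08}. The second shows that
Assumption \ref{as:3} is strictly weaker than the assumption made
there. In both, $n=1$, $G=0$ and $W=I$.

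\begin{example}[A driven two-level atom]
Let $\cH=\mathbb{C}^2$ and $\sigma=|0\rangle\langle1|$. Let
$c=\gamma/2+i\Delta\neq0$, where $\gamma\ge0$ is the decay rate and
$\Delta\in\mathbb{R}$ the detuning. For a drive of amplitude
$\alpha\in\mathbb{C}$, take
\[
Y=-c\,\sigma^\dag\sigma,\qquad
A=-i(\alpha\sigma^\dag+\bar\alpha\sigma),\qquad B=0,\qquad
F=\sqrt\gamma\,\sigma .
\]
Then $P_0=|0\rangle\langle0|$, and the assumptions hold with
$R=-P_1/c$. The limit coefficients are
\[
K=-\frac{|\alpha|^2}{c}P_0,\qquad
L=-\frac{i\alpha\sqrt\gamma}{c}P_0,\qquad
S=\Big(1-\frac{\gamma}{c}\Big)P_0 .
\]
\end{example}

\begin{example}[A level at the edge of a band]
Let $\cH=\mathbb{C}|0\rangle\oplus L^2([0,1],d\omega)$. Let $Y$ vanish
on $|0\rangle$ and act on $L^2$ as multiplication by $-i\omega$. With
$\varphi$ the constant function $1$, take $A=F=0$ and
$B=-i(|\varphi\rangle\langle0|+|0\rangle\langle\varphi|)$. The
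assumptions hold with $R=0$, and $U_t=I$. Thus
$e^{t(k^2Y+B)}|0\rangle\to|0\rangle$. The condition $P_0BP_1RY=P_0BP_1$
of \cite{BoS08} fails for every bounded $R$. Its adjoint would put
$\varphi$ in the range of $Y^\dag$, but $1/\omega$ is not square
integrable.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

All the analysis is in the following statement about ordinary
differential equations. It uses only $\cH_0=\Ker Y$ and $P_0Y=0$.

\begin{proposition}\label{prop:ode}
Let $a,b$ be $C^1$ functions from $[0,T]$ to the bounded operators on
$\cH$, with $P_0aRY=P_0a$, and put $m=P_0(b-aRa)$. Let $x_k$ and $x$
solve
\[
\dot x_k=(k^2Y+ka+b)x_k,\qquad \dot x=mP_0x,\qquad
x_k(0)=x(0)=x_0\in\cH_0 .
\]
If $\sup_{k,t}\|x_k(t)\|<\infty$, then
$\langle u,x_k(t)\rangle\to\langle u,x(t)\rangle$ as $k\to\infty$, for
all $u\in\cH_0$ and $t\in[0,T]$.
\end{proposition}

\begin{proof}
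All error terms are in norm and uniform on $[0,T]$. Dividing the
equation for $x_k$ by $k^2$ and integrating gives
\begin{equation}\label{eq:fast}
\int_0^tYx_k\,ds=O(1/k).
\end{equation}
Next let $J_k=P_0-k^{-1}P_0aR$. Since $P_0Y=0$ and $P_0aRY=P_0a$,
\[
J_k\,(k^2Y+ka+b)=m-k^{-1}P_0aRb .
\]
Also $\dot J_k=O(1/k)$, so $\frac{d}{dt}(J_kx_k)=mx_k+O(1/k)$.
Integrating,
\begin{equation}\label{eq:slow}
P_0x_k(t)=x_0+\int_0^tmx_k\,ds+O(1/k).
\end{equation}

The family $x_k$ is bounded in the Hilbert space $L^2([0,T];\cH)$. Let
$z$ be its weak limit along some sequence $k\to\infty$. Bounded linear
maps are weakly continuous, so \eqref{eq:fast} and \eqref{eq:slow} give
\[
\int_0^tYz\,ds=0,\qquad P_0z(t)=x_0+\int_0^tmz\,ds
\qquad\text{for almost all }t .
\]
The first equation says that $Yz=0$, that is, $z=P_0z$. The second then
reads $z(t)=x_0+\int_0^tmP_0z\,ds$, whose only solution is $x$. Thus
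$x$ is the only weak limit point, and $x_k\to x$ weakly in
$L^2([0,T];\cH)$. Since $x=P_0x$, for $u\in\cH_0$ equation
\eqref{eq:slow} now gives
\begin{equation}\label{eq:last}
\langle u,x_k(t)-x(t)\rangle
=\int_0^t\langle m^\dag u,x_k-x\rangle\,ds+O(1/k)\longrightarrow0 .
\end{equation}
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $v\in\cH_0$ and $f,g\in\cC$. Define $x_k(t)\in\cH$ by
\[
\langle u,x_k(t)\rangle
=\langle u\otimes e(g),U^{(k)}_t\,v\otimes e(f)\rangle,\qquad u\in\cH,
\]
and define $x(t)$ in the same way from $U_t$. These functions are
continuous and start at $\langle e(g),e(f)\rangle v\in\cH_0$. By
unitarity they are bounded by $\|v\|\,\|e(f)\|\,\|e(g)\|$. By
\eqref{eq:weak},
\[
\dot x_k=(k^2Y+ka+b)x_k,\qquad
\dot x=\big(K+g^\dag L-L^\dag Sf+g^\dag(S-P_0)f\big)x,
\]
where
\[
a=A+g^\dag F-F^\dag Wf,\qquad
b=B+g^\dag G-G^\dag Wf+g^\dag(W-I)f .
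\]
Since $FP_0=0$, we have $P_0a=P_0(A+g^\dag F)$ and
$aP_0=(A-F^\dag Wf)P_0$. The first formula and (c) give $P_0aRY=P_0a$.
The two together give
\begin{align*}
P_0(b-aRa)P_0
&=K+g^\dag P_0L-P_0(G^\dag-ARF^\dag)WP_0f+g^\dag(P_0S-P_0)f\\
&=K+g^\dag L-L^\dag Sf+g^\dag(S-P_0)f,
\end{align*}
by Definition \ref{def:limit}, Assumption \ref{as:4} and Lemma
\ref{lem:unitary}. So Proposition \ref{prop:ode} applies, and
\begin{equation}\label{eq:weaklimit}
\langle\chi,(U^{(k)}_t-U_t)\psi\rangle\longrightarrow0
\end{equation}
for $\chi=u\otimes e(g)$ and $\psi=v\otimes e(f)$ with $u,v\in\cH_0$.
Such vectors are total in $\cH_0\otimes\cF$ and
$\|U^{(k)}_t-U_t\|\le2$, so \eqref{eq:weaklimit} holds for all
$\chi,\psi\in\cH_0\otimes\cF$. Take $\chi=U_t\psi$. As both evolutions
are unitary,
\[
\big\|U^{(k)}_t\psi-U_t\psi\big\|^2
=-2\re\langle U_t\psi,(U^{(k)}_t-U_t)\psi\rangle\longrightarrow0 .
\qedhere
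\]
\end{proof}

\begin{remark}
The convergence is uniform for $t\in[0,T]$, as it is in \cite{BvHS08}.
The functions $1_{[0,t]}m^\dag u$, $t\le T$, form a compact subset of
$L^2([0,T];\cH)$. So \eqref{eq:last}, and hence \eqref{eq:weaklimit},
is uniform in $t$. Since $\|U^{(k)}_t-U_t\|\le2$, the limit
\eqref{eq:weaklimit} is then also uniform for $\chi$ in the compact set
$\{U_s\psi:s\le T\}$.
\end{remark}

\section{Discussion}\label{sec:discussion}

The earlier proofs construct approximate solutions accurate enough for
the generators to converge in norm. This requires solving an equation
for $Y$ at second order, which is the purpose of the ten additional
families of conditions in \cite{BoS08}. Here the terms that the second
corrector would remove are simply left in place. They make up $mP_1x_k$
in \eqref{eq:slow}, and they disappear in the weak limit because of
\eqref{eq:fast}. Since the proof allows $a$ and $b$ to depend on time,
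all states of the field are handled together and there are no
semigroups to assemble. We have treated only bounded coefficients, as
in \cite{BoS08}, and the compactness step gives no rate. For unbounded
coefficients and for error bounds, see \cite{BvHS08} and \cite{TeN15}.

The individual tools have a history. Combining a corrector with
compactness and uniqueness of the limit is the perturbed test function
method \cite{Kur73,PSV77,Eva89}. Fagnola \cite{Fag93} used weak
compactness to construct solutions of QSDEs. The expression
$P_0(b-aRa)P_0$ appears, for constant $f$ and $g$, in \cite{BvHS08}.
Its interpretation as a Schur complement is developed in
\cite{GNW10,NuG12}. The identity in the proof of Lemma
\ref{lem:unitary} is the energy balance of a scattering conservative
linear system \cite{Sta05}. What we add is the observation that these
tools suffice for the whole theorem, with a single corrector.

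\begin{thebibliography}{99}

\bibitem{BoS08}
L.~Bouten and A.~Silberfarb.
Adiabatic elimination in quantum stochastic models.
\emph{Commun. Math. Phys.} 283 (2008), 491--505. arXiv:0707.0686.

\bibitem{BvHS08}
L.~Bouten, R.~van Handel and A.~Silberfarb.
Approximation and limit theorems for quantum stochastic models with
unbounded coefficients.
\emph{J. Funct. Anal.} 254 (2008), 3123--3147. arXiv:0712.2276.

\bibitem{Eva89}
L.~C.~Evans.
The perturbed test function method for viscosity solutions of nonlinear
PDE. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

\bibitem{Fag93}
F.~Fagnola.
Characterization of isometric and unitary weakly differentiable
cocycles in Fock space. In \emph{Quantum Probability and Related Topics
VIII}, World Scientific, 1993, 143--164.

\bibitem{GoV07}
J.~Gough and R.~van Handel.
Singular perturbation of quantum stochastic differential equations with
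coupling through an oscillator mode.
\emph{J. Stat. Phys.} 127 (2007), 575--607. arXiv:math-ph/0609015.

\bibitem{GNW10}
J.~E.~Gough, H.~I.~Nurdin and S.~Wildfeuer.
Commutativity of the adiabatic elimination limit of fast oscillatory
components and the instantaneous feedback limit in quantum feedback
networks. \emph{J. Math. Phys.} 51 (2010), 123518. arXiv:1011.2027.

\bibitem{HuP84}
R.~L.~Hudson and K.~R.~Parthasarathy.
Quantum It\^o's formula and stochastic evolutions.
\emph{Commun. Math. Phys.} 93 (1984), 301--323.

\bibitem{Kur73}
T.~G.~Kurtz.
A limit theorem for perturbed operator semigroups with applications to
random evolutions. \emph{J. Funct. Anal.} 12 (1973), 55--67.

\bibitem{NuG12}
H.~I.~Nurdin and J.~E.~Gough.
On structure-preserving transformations of the It\^o generator matrix
for model reduction of quantum feedback networks.
\emph{Phil. Trans. R. Soc. A} 370 (2012), 5422--5436. arXiv:1309.0562.

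\bibitem{PSV77}
G.~C.~Papanicolaou, D.~Stroock and S.~R.~S.~Varadhan.
Martingale approach to some limit theorems. In \emph{Papers from the
Duke Turbulence Conference}, Duke University, 1977.

\bibitem{Par92}
K.~R.~Parthasarathy.
\emph{An Introduction to Quantum Stochastic Calculus}.
Birkh\"auser, 1992.

\bibitem{Sta05}
O.~Staffans.
\emph{Well-Posed Linear Systems}. Cambridge University Press, 2005.

\bibitem{TeN15}
O.~Techakesari and H.~I.~Nurdin.
Error bounds for finite-dimensional approximations of input-output open
quantum systems by subspace truncation and adiabatic elimination.
arXiv:1509.02629 (2015).

\end{thebibliography}
\end{document}
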